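# String complete intersections vanish in topological modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Han proved that the Witten genus of certain string complete intersections in products of projective spaces vanishes. We prove that their full class in $\pi_*\mathrm{tmf}$ vanishes, torsion included. The same holds for complete intersections in projective bundles over arbitrary bases and, under Xiao's condition, in quasitoric manifolds. The proof rests on a residue theorem for the Tate spectrum of $\mathrm{tmf}$. For the classical genus, we show that the numerical hypothesis of Chen and Han can be dropped for algebraic complete intersections, but not in general.

## 1. Introduction

Let $M$ be a closed oriented manifold, $V$ a complex vector bundle on $M$, and $X$ the zero set of a transverse smooth section of $V$. If $V$ is a sum of line bundles, $X$ is a *generalized complete intersection*. A string structure on the virtual bundle $TM-V$ induces one on $X$, and the resulting bordism class does not depend on the section.

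The Ando–Hopkins–Rezk orientation $MString\to\mathrm{tmf}$ [AHR] then gives a class
$$W(X)\in\pi_{\dim X}\mathrm{tmf}.$$
Its rationalization is the Witten genus $\varphi_W(X)$. Its image in $\pi_{8k+2}KO[[q]]$ is the mod 2 Witten genus. It also carries 2- and 3-torsion information that neither of these detects.

When $M=\prod_{j=1}^s\mathbb{CP}^{n_j}$, write $V=\bigoplus_{i=1}^t\mathcal O(d_{i1},\dots,d_{is})$. We assume that no row of $D=(d_{ij})$ is zero, and let $m_j$ be the number of nonzero entries in column $j$.

### Previous results

* Landweber and Stong proved $\varphi_W(X)=0$ for string complete intersections in $\mathbb{CP}^n$ [HBJ, §6.3].
* Chen and Han [CH] proved $\varphi_W(X)=0$ if $X\subset\prod\mathbb{CP}^{n_j}$ is string and $m_j+2\le n_j$ for all $j$. They showed that these hypotheses force $D^{\top}D=\operatorname{diag}(n_j+1)$, so that $TM-V$ is string.
* Chen, Han and Zhang [CHZ, Theorem 4.2] proved that the mod 2 Witten genus vanishes if, in addition, some row of $D$ is even.
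* Xiao [X] treated toric manifolds, and Han, Li and Lü [HLL] treated two-stage generalized Bott manifolds.
* The most general results are Wiemeler's [W], which include earlier ones of Förster, Zhou–Zhuang and Zhuang. He assumes $w_2(V)=w_2(M)$ and, rationally, $p_1(V)=p_1(M)$. He proves $\varphi_W(X)=0$ when $M=G/H$ with $H$ not a maximal torus, and when $M$ has certain other Lie group actions.

All of these concern $\varphi_W$ or its mod 2 analogue. To my knowledge, no such theorem was known for $W$.

### New results

**Theorem A.** *Let $X\subset M=\prod\mathbb{CP}^{n_j}$ be a generalized complete intersection of positive dimension.*

1. *If $TM-V$ is string, then $W(X)=0$ in $\pi_*\mathrm{tmf}$. In particular, this holds under the hypotheses of Chen and Han.*
2. *If $X$ is string and $m_j+2\le n_j$ for at least one $j$, then $\varphi_W(X)=0$.*
3. *If $X$ is string, all $d_{ij}\ge0$, and the section is holomorphic, then $\varphi_W(X)=0$, with no condition on the $m_j$.*

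*On the other hand, there is an 8-dimensional string generalized complete intersection in $(\mathbb{CP}^1)^4\times(\mathbb{CP}^{16})^4$ with $\varphi_W\neq0$.*

In part 1 the string structure on $TM-V$ is unique, since $M$ has no odd cohomology. For the induced spin structure, part 1 removes the even-row hypothesis of [CHZ]. It also shows that $X$ is a string boundary if $\dim X\le14$, because $MString\to\mathrm{tmf}$ is 15-connected [H].

Part 1 follows from a general theorem. Write $T=S^1$.

**Theorem B.** *Let $Y$ be a compact oriented $T$-manifold with free action on $\partial Y$, and let $V$ be an equivariant complex vector bundle on $Y$. Suppose $TY-V$ has a string structure over the Borel construction $Y_{hT}$. Let $X\subset M=\partial Y/T$ be the zero set of a transverse section of the bundle induced by $V$, with the induced string structure. Then $W(X)=0$.*

**Corollary C.** *Let $X\subset M$ be a generalized complete intersection with $V=\bigoplus L_i$. Then $W(X)=0$ in each of the following cases.*

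1. *$M$ is the projectivization of a complex vector bundle of rank at least 3 over any closed oriented manifold, and $TM-V$ carries any string structure.*
2. *$M$ is a quasitoric manifold of positive dimension, for instance a smooth projective toric variety, and its divisor classes $\chi_j$ satisfy $\sum\chi_j^2=\sum c_1(L_i)^2$ in $\operatorname{Sym}^2H^2(M;\mathbb Z)$.*

Case 1 needs no group action on $M$. The hypothesis in case 2 is Xiao's.

We do not claim that Theorem B contains all of [W]. Indeed, Wiemeler's theorems do not lift verbatim to $\mathrm{tmf}$: the Lie framing on $S^3\times S^3$, with $V=0$, gives $\nu^2\ne0$.

The argument of Landweber and Stong uses that an elliptic function with a single pole has zero residue. Our main work, in §§2–5, is to prove this fact in $\mathrm{tmf}$.

## 2. The residue theorem

### Results used

Call a finite spectrum *even* if all its cells have even dimension. Let $C\eta=S^0\cup_\eta e^2$, with inclusion $i:S^0\to C\eta$ and collapse $c:C\eta\to S^2$.

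**(F1)** [AHR] We have $\pi_*\mathrm{tmf}\otimes\mathbb Q=\mathbb Q[g_2,g_3]$, where $g_2=c_4/12$ and $g_3=c_6/216$. Regard the Weierstrass functions $\sigma$ and $\wp$ as series over this ring. A virtual string bundle with formal roots $\pm y_j$ has a $\mathrm{tmf}$ Thom class. Its rationalization is the ordinary Thom class times $\prod\sigma(y_j)/y_j$.

**(F2)** [M] For each prime $p$ there is a $p$-local even complex $F_0$ such that $\mathrm{tmf}\wedge F_0$ is equivalent to a complex orientable ring spectrum with even torsion-free homotopy. It has a single bottom cell, in dimension 0, and a single top cell. For $p=2$, $p=3$ and $p\ge5$ these ring spectra are $\mathrm{tmf}_1(3)$, $\mathrm{tmf}_1(2)$ and $\mathrm{tmf}$. The Adams–Novikov $E_2$-term of $\mathrm{tmf}\wedge Z$, for $Z$ even, is computed by the Weierstrass Hopf algebroid.

**(F3)** [CF] The homotopy of $MSU\wedge C\eta$ is concentrated in even degrees, and $\pi_3MSU=0$.

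**(F4)** [B; BR, Chapter 9] The groups $\pi_n\mathrm{tmf}$ are finitely generated, and $c_4$ lifts to a class $\tilde c_4\in\pi_8\mathrm{tmf}$. At the prime 2,
$$\eta^2\cdot\pi_{16j-4}\mathrm{tmf}=0\qquad\text{for all }j.$$
This last statement is read from the 2-primary tables as follows. The group $\pi_{16j-3}$ is zero unless $16j-3\equiv45$ or $125\pmod{192}$. In the first case, $\pi_{44+192k}=\tilde c_4\,\pi_{36+192k}$ and $\pi_{37+192k}=0$. In the second, $\pi_{126+192k}=0$.

### The Tate spectrum

Fix a prime $p$, localize all spectra at $p$, and put $E=\mathrm{tmf}^\wedge_p$. Let $L$ be the standard representation of $T$ and $u=c_1(L)$. Put
$$R_m=(S^{mL}\wedge E)^{hT}=F(BT^{-mL},E),\qquad R=\operatorname{colim}_mR_m=E^{tT}.$$
Then $R$ is a ring spectrum. Moreover $R_m/R_{-k}=E\wedge P_{m,k}$, where $P_{m,k}$ is the even complex dual to $(\mathbb{CP}^{m+k-1})^{-mL}$.

Since $E$ is connective, for finite $Z$, fixed $n$ and large $m$ we have
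$$\pi_n(R\wedge Z)=\lim_k\pi_n(E\wedge P_{m,k}\wedge Z).\tag{1}$$
The terms are finitely generated $\mathbb Z_p$-modules, so there is no $\lim^1$ and the limit is profinite. Rationalizing each term gives a multiplicative character
$$\operatorname{ch}:\pi_*(R\wedge Z)\to\mathbb Q_p[g_2,g_3]((u))\otimes H_*(Z;\mathbb Q).$$
Call a class *elliptic* if its character has coefficients in $\mathcal E=\mathbb Q_p[g_2,g_3,\wp(u),\wp'(u)]$.

The norm sequence $\Sigma E_{hT}\to E^{hT}\to E^{tT}$ gives the *residue*
$$\rho:R\to\Sigma^2E\wedge BT_+\to\Sigma^2E.$$
It is $E$-linear and factors through $R/R_0$, so it is continuous on homotopy groups. On characters it takes the coefficient of $u^{-1}$, up to sign. That coefficient vanishes on $\mathcal E$, so the residue of an elliptic class is torsion.

**Theorem D.** *If $f\in\pi_*R$ is elliptic, then $\rho(f)=0$.*

## 3. Divisibility by $\eta$

Give $BSU$ a cell structure with even cells. Let $B_k$ be its $2k$-skeleton and $MSU_k$ the corresponding Thom spectrum, so $MSU_0=S^0$. The following maps are the Jacobi orientation of Ando, French and Ganter [AFG], restricted to skeleta.

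**Lemma 3.1.** *For each $k$ there is a map $\gamma_k:MSU_k\to R$ which extends the unit and whose character has coefficients in $\mathcal E$.*

*Proof.* Write the universal virtual bundle on $B_k$ as $n-\xi$, where $\xi$ has rank $n$ and Chern roots $t_j$ with $\sum t_j=0$. On $B_k\times BT$, the virtual bundle
$$\zeta=(\xi-n)\otimes(L-1)=\xi\otimes L+(n-\xi)-nL$$
has $c_1=c_2=0$. It therefore has a unique string structure. The zero section of $\xi\otimes L$ and the Thom class of $\zeta$ give
$$MSU_k\wedge BT^{-nL}\to(B_k\times BT)^\zeta\to E.$$
Let $\gamma_k$ be the adjoint, followed by $R_n\to R$. Over the base point $\zeta=0$, so $\gamma_k$ extends the unit.

By (F1), its character is the Thom class times
$$\prod_j\frac{t_j}{\sigma(t_j)}\cdot\frac{\sigma(u+t_j)}{\sigma(u)}=\prod_j\frac{t_j}{\sigma(t_j)}\cdot\exp\Big(-\sum_{l\ge2}\frac{\wp^{(l-2)}(u)}{l!}\sum_jt_j^l\Big).$$
The term $l=1$ is absent because $\sum t_j=0$. ∎

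Let $F$ be the smash product of $F_0$ with its dual, suspended so that the bottom cell $\iota:S^0\to F$ has dimension 0. Both $F$ and its dual have $F_0$ as a smash factor. By (F2), for even $Z$ the groups $E_*(F\wedge Z)$ and $E^*(F\wedge Z)$ are even and torsion-free.

**Lemma 3.2.** *Given $l$, for large $k$ the inclusion $MSU_l\wedge C\eta\to MSU_k\wedge C\eta$ factors as*
$$MSU_l\wedge C\eta\xrightarrow{1\wedge\iota}MSU_l\wedge C\eta\wedge F\to MSU_k\wedge C\eta.$$
*Consequently, restriction $(E\wedge C\eta)^*(MSU_k)\to(E\wedge C\eta)^*(MSU_l)$ kills all torsion.*

*Proof.* The cofibre of $1\wedge\iota$ is even. By (F3) there is no obstruction to extending the inclusion into $MSU\wedge C\eta$ along $1\wedge\iota$. By compactness, the extension exists at a finite stage.

Since $C\eta$ is self-dual up to suspension, the restriction factors through a shift of the torsion-free group $E^*(MSU_l\wedge C\eta\wedge F)$. ∎

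**Proposition 3.3.**

1. *If $h\in\pi_*(R\wedge C\eta)$ is elliptic, then $\rho(h)=0$ in $\pi_*(E\wedge C\eta)$.*
2. *If $f\in\pi_nR$ is elliptic, then $\rho(f)$ is divisible by $\eta$. If $n$ is even, it is divisible by $\eta^2$.*

*Proof.* (1) By Lemma 3.1, the class $\rho(\gamma_kh)\in(E\wedge C\eta)^*(MSU_k)$ is torsion. Its restriction to $MSU_0$ is $\rho(h)$, which vanishes by Lemma 3.2 on taking $k$ large.

(2) The first claim is part 1 applied to $h=i(f)$. Now let $n$ be even. Apply Lemma 3.2 twice to choose $0\le l\le k$. The class $\alpha=\rho(\gamma_kf)\in E^*(MSU_k)$ is torsion, so $i(\alpha)$ vanishes on $MSU_l$. Hence $\alpha|_{MSU_l}=\eta\alpha'$. The class $\alpha'$ has odd degree, so it too is torsion. By the same argument, $\alpha'|_{MSU_0}$ is divisible by $\eta$. ∎

At odd primes $\eta=0$, so this proves Theorem D there. **In §§4–5, $p=2$.**

## 4. Invariants of the Weierstrass curve

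Let $A=\mathbb Z_2[a_1,a_2,a_3,a_4,a_6]$ and
$$S=A[x,y]/(y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6).$$
Give $a_j,x,y$ the weights $j,2,3$. Expansion in $z=-x/y$ embeds $S$ in the graded Laurent series ring $K=A((z))$. Comparing leading terms of the monomials $x^a$ and $x^ay$ gives
$$K=S\oplus Az^{-1}\oplus zA[[z]].\tag{2}$$
The weight $w$ part of $K$ is $\prod_{n\ge-w}A_{w+n}z^n$, which is compact in the product topology. All elements below are homogeneous.

The group scheme $G$ of substitutions $x=x'+r$, $y=y'+sx'+t$ acts on $A$, $S$ and $K$. For $h=h(a,z)$, write $h'=h(a',z')$ for its transform under the universal substitution. Define
$$H=\{h\in K:\ h'=h+s\,\partial h\text{ for some }\partial h\in K^G\}.$$
The map $\partial:H\to K^G$ is $K^G$-linear, with kernel $K^G$.

Moving the point $(x,y)$ to the origin gives a Weierstrass equation with coefficients
$$\alpha_1=a_1,\quad\alpha_2=a_2+3x,\quad\alpha_3=a_3+a_1x+2y,\quad\alpha_4=a_4+2a_2x+3x^2-a_1y.$$
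Thus $S=\mathbb Z_2[\alpha_1,\dots,\alpha_4,x,y]$, and
$$\alpha_1'=\alpha_1+2s,\quad\alpha_2'=\alpha_2-s\alpha_1-s^2,\quad\alpha_3'=\alpha_3,\quad\alpha_4'=\alpha_4-s\alpha_3.$$
The following elements are invariant:
$$\beta_2=\alpha_1^2+4\alpha_2,\quad\beta_3=\alpha_3,\quad\beta_4=\alpha_1\alpha_3+2\alpha_4,\quad\beta_8=\alpha_2\alpha_3^2-\alpha_1\alpha_3\alpha_4-\alpha_4^2.$$
They satisfy $4\beta_8=\beta_2\beta_3^2-\beta_4^2$ and $c_4=\beta_2^2-24\beta_4$. The element $\beta_8=3z^{-8}+\cdots$ is the third division polynomial, and it is a unit in $K$.

The $\beta_j$ generate $S^G$. (This ring also appears in Bauer and Meier's computation of topological Jacobi forms [BM].) To see this, note that invariance under $r$ and $t$ removes $x$ and $y$. After inverting 2 we can use $s$ to set $\alpha_1=0$, so the claim holds rationally. The subring generated by the $\beta_j$ is spanned by the monomials $\beta_2^a\beta_3^b\beta_4^e\beta_8^d$ with $e\le1$. These are linearly independent modulo 2, so the claim holds integrally.

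A *standard sum* is a homogeneous, possibly infinite or empty, sum of distinct monomials $c_4^a\beta_8^b$ with $a\ge0$ and $b\in\mathbb Z$. In a fixed weight, $b$ determines $a$ and is bounded above. So standard sums converge, and those of a given weight form a compact set.

**Lemma 4.1.** *Every $g\in K^G$ can be written as*
$$g=\partial h+\lambda+\beta_2\mu,\tag{3}$$
*with $h\in H$ and standard sums $\lambda,\mu$. If $g\in S^G$, one can take $h\in H\cap S$.*

*Proof.* The transformation formulas give
$$\partial\alpha_1=2,\qquad\partial\alpha_4=-\beta_3,\qquad\partial(\alpha_1\alpha_4-2\alpha_2\alpha_3)=\beta_4.$$
So $\partial(H\cap S)$ contains the ideal $(2,\beta_3,\beta_4)$ of $S^G$. Modulo this ideal, $S^G$ is generated by $\beta_2$ and $\beta_8$, and $\beta_2^2=c_4$. This proves the claim for $S^G$, and hence (3) for $S^G[\beta_8^{-1}]$.

In each weight the elements of the form (3) make up a compact set. It therefore suffices to show that $S^G[\beta_8^{-1}]$ is dense in $K^G$.

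By (2) there is an exact sequence of $G$-modules
$$0\to A\to S\oplus z^{-1}A[[z]]\to K\to0.$$
Thus $K^G/\big(S^G+(z^{-1}A[[z]])^G\big)$ embeds in $H^1(G;A)$.

The module $H^1(G;A)$ is finitely generated over the noetherian ring $\mathbb Z_2[c_4,\Delta]$. Indeed, it is computed by the Čech complex of the finite flat cover of the Weierstrass stack given by $y^2+a_1xy+a_3y=x^3$ [M, §3]. The terms of that complex are finite over $\mathbb Z_2[a_1,a_3]$. This ring is finite over $\mathbb Z_2[c_4,\Delta]$, since there $c_4=a_1^4-24a_1a_3$ and $\Delta=a_3^3(a_1^3-27a_3)$.

Hence the quotient above has finitely many generators. Bounding their pole orders gives an $m$ with $K^G\subset S^G+z^{-m}A[[z]]$. Applying this to $\beta_8^Ng$ shows that
$$g\in\beta_8^{-N}S^G+z^{8N-m}A[[z]]$$
for every $N$, which proves density. ∎

Define a ring homomorphism $\varepsilon:K\to\mathbb F_2((z))$ by substituting
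$$(a_1,a_2,a_3,a_4,a_6)\mapsto(z^2,0,1,0,0),\qquad z\mapsto z.$$
Geometrically, this is evaluation at a point of order two.

**Lemma 4.2.** *We have $\varepsilon(\partial H)=0$, and $\varepsilon(\mu)\ne0$ for every nonempty standard sum $\mu$.*

*Proof.* The series $w=\varepsilon(-1/y)$ has no constant term and satisfies $w=z^3+z^3w+w^2$. So $w=z^3$, which gives $\varepsilon(x)=z^{-2}$ and $\varepsilon(a_1x+a_3)=0$.

The substitution $(r,s,t)=(0,-a_1,-a_3)$ has $a_j'=\pm a_j$, $x'=x$ and $y'=y+a_1x+a_3$. For this substitution, therefore, $\varepsilon(h')=\varepsilon(h)$. If $h\in H$, this says $z^2\varepsilon(\partial h)=0$.

Finally, $\varepsilon(c_4)=z^8$ and $\varepsilon(\beta_8)$ has order $-8$. So the monomials $c_4^a\beta_8^b$ of a fixed weight have images of distinct orders $8(a-b)$. ∎

## 5. Proof of Theorem D at the prime 2

For even $Z$, put $A(Z)=A\otimes_{MU_*}MU_*Z$. By (F2), the Adams–Novikov edge map is $\pi_{2*}(E\wedge Z)\to A(Z)^G$. We have $A(P_{m,k})=z^{-m}A[[z]]/z^kA[[z]]$. Taking the limit (1) gives a continuous, natural, multiplicative map
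$$\pi_{2*}(R\wedge Z)\to(K\otimes_AA(Z))^G,\qquad g\mapsto\bar g.\tag{4}$$

If $Z=F\wedge Z'$ with $Z'$ even, then (4) is an isomorphism and the odd homotopy groups vanish. This is because each $\mathrm{tmf}\wedge P_{m,k}\wedge Z$ is a wedge of even suspensions of $\mathrm{tmf}_1(3)$. That spectrum is complex orientable, so its Adams–Novikov $E_2$-term lies on the zero line.

Over $A\otimes\mathbb Q$, a substitution brings the curve to the form $y^2=x^3-g_2x/4-g_3/4$. The character of $g$ is $\bar g$ evaluated on this curve at $(x,y)=(\wp(u),\wp'(u)/2)$. So $\operatorname{ch}g$ determines $\bar g$. Since $K/S$ is torsion-free by (2), **$g$ is elliptic exactly when $\bar g$ has coefficients in $S$.**

The comodule $A(C\eta)$ has a basis $e_0,e_1$ with $e_0'=e_0$ and $e_1'=e_1-se_0$, for a suitable orientation of the top cell. Hence the invariants of $K\otimes_AA(C\eta)$ are the elements $he_0+(\partial h)e_1$ with $h\in H$. We identify them with $H$.

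**Lemma 5.1.** *The groups $\pi_*(R\wedge C\eta)$ vanish in odd degrees, and (4) identifies the even part with $H$. Under this identification, $i(g)=\bar g$ and $ic=\partial$.*

*Proof.* Put $N=R\wedge C\eta$. Lemma 3.2 with $l=0$, followed by $\gamma_k$ and multiplication, gives
$$\varrho:N\wedge F\to R\wedge MSU_k\wedge C\eta\to R\wedge R\wedge C\eta\to N.$$
This is a retraction of $1\wedge\iota$. So $\pi_*N$ is even, and (4) is injective on it.

Let $h\in H$. Its image under $1\wedge\iota$ is represented by a unique $v\in\pi_*(N\wedge F)$. The two maps $N\wedge F\to N\wedge F\wedge F$ that insert $\iota$ agree on $v$, as can be checked after applying the isomorphism (4). Applying $\varrho\wedge1_F$ gives $v=(1\wedge\iota)\varrho(v)$. Since $A\to A(F)$ is split injective as a map of modules, $\varrho(v)$ represents $h$.

The two formulas follow from naturality. ∎

The long exact sequence of $C\eta$ now shows that multiplication by $\eta$ on $\pi_*R$ is surjective onto odd degrees and injective on odd degrees. It also shows that, for $g$ of even degree,
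$$\bar g=0\iff g\in\eta^2\pi_*R.\tag{5}$$
Moreover $\eta^3=0$ in $\pi_*R$, by (F3) and Lemma 3.1.

**Lemma 5.2.** *Every standard sum $\lambda$ is the image under (4) of a class $\tilde\lambda\in\pi_*R$ with $\rho(\tilde\lambda)=0$.*

*Proof.* The virtual bundle $L^{\otimes3}-9L$ on $BT$ is string. Its Thom class is an invertible element of $\pi_{16}(S^{9L-L^{\otimes3}}\wedge E)^{hT}$. The cubing map $S^L\to S^{L^{\otimes3}}$ has degree 3, so it is an equivalence of 2-local Borel spectra. Multiplying by it gives an element of $\pi_{16}R_8$ with an inverse in $\pi_{-16}R_{-8}$.

Let $\psi\in\pi_{16}R$ be its image. By (F1), $\operatorname{ch}\psi=\sigma(3u)/\sigma(u)^9$. This is the classical formula for the third division polynomial, so $\bar\psi=\beta_8$.

If $b\le0$, then $\psi^b$ comes from $R_{8b}$, hence from $R_0$, and $\rho(\psi^b)=0$. If $b>0$, then $\psi^b$ is elliptic, and Proposition 3.3 and (F4) give
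$$\rho(\psi^b)\in\eta^2\pi_{16b-4}E=0.$$

Now lift $\sum c_4^a\beta_8^b$ to $\sum\tilde c_4^{\,a}\psi^b$. This sum converges in (1), since only finitely many terms survive at each stage. Its residue is zero by linearity and continuity. ∎

**Lemma 5.3.** *If $g\in\pi_{2*}R$ and $\bar g=\partial h+\lambda+\beta_2\mu$ as in (3), then $\mu=0$.*

*Proof.* Let $k\in K^G\subset H=\pi_*(R\wedge C\eta)$. Then $ic(k)=\partial k=0$, so $c(k)=\eta^2g_k$ for some $g_k$, by (5). Put $\delta(k)=\varepsilon(\bar g_k)$.

This is well defined. If $\eta^2g_k=0$, then $\eta g_k=0$, so $g_k$ lies in the image of $c$. Then $\bar g_k\in\partial H$, which $\varepsilon$ kills.

The elements $\partial h$ and $\lambda$ lie in the image of $i$, so $c$ kills them. Also $c(\beta_2\mu)=\tilde\mu\,c(\beta_2)$. Hence, for any expression of the form (3),
$$\delta(\partial h+\lambda+\beta_2\mu)=\varepsilon(\mu)\,\delta(\beta_2).\tag{6}$$

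Since $\eta^3=0$, there is a $k\in H$ with $c(k)=\eta^2$. Then $\partial k=0$ and $\delta(k)=1$. By Lemma 4.1 and (6), it follows that $\delta(\beta_2)\ne0$.

For the given $g$ we have $c(\bar g)=ci(g)=0$, so $\delta(\bar g)=0$. Thus $\varepsilon(\mu)=0$, and $\mu=0$ by Lemma 4.2. ∎

*Proof of Theorem D.* By Lemmas 4.1 and 5.1–5.3 and by (5), every $g\in\pi_{2*}R$ has the form
$$g=c(h)+\tilde\lambda+\eta^2g_1,\qquad\rho(\tilde\lambda)=0.\tag{7}$$
Since $\eta\,c(h)=0$ and $\eta^3=0$, we get $\rho(\eta g)=\eta\rho(\tilde\lambda)=0$.

Every class of odd degree has the form $\eta g$. So $\rho$ vanishes in odd degrees, and hence on all multiples of $\eta^2$.

Finally, let $g$ be elliptic of even degree. Then $\bar g\in S^G$, so in (7) we can take $h\in H\cap S$. In that case $\partial h\in S$ too, so $h$ is elliptic. Therefore $\rho(g)=c(\rho(h))=0$ by Proposition 3.3. ∎

## 6. Circle quotients

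*Proof of Theorem B.* Put $d=\dim X$. Since $\pi_d\mathrm{tmf}$ is finitely generated, it suffices to prove vanishing after completion at each prime $p$. By Theorem D, it is enough to find an elliptic class $f\in\pi_{d+2}R$ with $\rho(f)=\pm W(X)$.

**Step 1: construction of $f$.** Consider the cofibre sequence of Borel $T$-spectra
$$\mathcal A=(\partial Y)^{V-TY}\to\mathcal B=Y^{V-TY}\to\mathcal C.$$
The equivariant Pontryagin–Thom map, followed by the zero section of $V$, gives a class $[Y]\in\pi_0\mathcal C^{hT}$. The string structure gives a Thom class $U:\mathcal B\to\Sigma^{-d-2}E$.

Since $\partial Y$ is compact and free, the norm $\Sigma\mathcal A_{hT}\to\mathcal A^{hT}$ is an equivalence, and $\mathcal B^{tT}\simeq\mathcal C^{tT}$. Let $f$ be the image of $[Y]$ under
$$\mathcal C^{hT}\to\mathcal C^{tT}\simeq\mathcal B^{tT}\xrightarrow{U}\Sigma^{-d-2}R.$$

Naturality of the norm gives a map of cofibre sequences
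$$\begin{array}{ccccccc}
\Sigma\mathcal A_{hT}&\to&\mathcal B^{hT}&\to&\mathcal C^{hT}&\to&\Sigma^2\mathcal A_{hT}\\
\downarrow&&\|&&\downarrow&&\downarrow\\
\Sigma\mathcal B_{hT}&\to&\mathcal B^{hT}&\to&\mathcal B^{tT}&\to&\Sigma^2\mathcal B_{hT}.
\end{array}$$
On $\partial Y$ the bundle $TY$ is the pullback of $TM\oplus\mathbb R^2$, so $\Sigma^2\mathcal A_{hT}=M^{V-TM}$.

The boundary of $[Y]$ is the equivariant Pontryagin–Thom class of $\partial Y$. The norm for $\mathcal A$ is the transfer of the circle bundle $\partial Y\to M$, so it takes the Pontryagin–Thom class of $M$ to that of $\partial Y$. Thus, up to sign, $\rho(f)$ is the composite
$$S^0\to M^{-TM}\to M^{V-TM}\xrightarrow{U}\Sigma^{-d}E.$$
By transversality, this is $W(X)$.

**Step 2: periodicity.** If $\dim Y$ is odd, then $\operatorname{ch}f=0$ and we are done. Assume it is even. By (F1) and the localization formula, $\operatorname{ch}f$ is the Laurent expansion of
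$$\Theta(u)=\sum_{C\subset Y^T}\int_C\ \prod_i\frac{y_i}{\sigma(y_i)}\cdot\frac{\prod_k\sigma(v_k+d_ku)}{\prod_j\sigma(w_j+e_ju)}.$$
Here $\pm y_i$ are the formal roots of $TC$. The $w_j+e_ju$ and the $v_k+d_ku$ are the equivariant Chern roots of the normal bundle of $C$ and of $V|_C$. The string condition gives
$$\sum y_i^2+\sum(w_j+e_ju)^2=\sum(v_k+d_ku)^2.\tag{8}$$

Specialize $g_2,g_3$ to the invariants of a lattice $\Lambda\subset\mathbb C$. For primitive $\omega\in\Lambda$ and $l\in\mathbb Z$,
$$\sigma(a+l\omega)=(-1)^le^{l\eta_\omega(a+l\omega/2)}\sigma(a),\tag{9}$$
where $\eta_\omega$ is the quasi-period. From (8) we get $\sum e_j^2=\sum d_k^2$ and $\sum e_jw_j=\sum d_kv_k$. So $\Theta$ is $\Lambda$-periodic. Its poles lie at torsion points.

**Step 3: no poles outside $\Lambda$.** We adapt Liu's proof of the rigidity theorems [L]. Let $u_0\notin\Lambda$ be a torsion point. It is a rational multiple of a primitive lattice vector, and $\Theta$ is homogeneous in $(u,\Lambda)$. So we may assume
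$$\Lambda=2\pi i(\mathbb Z+\tau\mathbb Z),\qquad u_0\in2\pi i\mathbb Q,\qquad e^{u_0}\ne1.$$

Put $q=e^{2\pi i\tau}$. The function $\sigma(a)$ differs from
$$\Phi(a)=(e^{a/2}-e^{-a/2})\prod_{n\ge1}\frac{(1-q^ne^a)(1-q^ne^{-a})}{(1-q^n)^2}$$
by the exponential of a multiple of $a^2$. By (8) we may replace $\sigma$ by $\Phi$ in $\Theta$. The coefficients of the polar part of $\Theta$ at $u_0$ are then holomorphic for $|q|<1$. So it suffices to show that each $q$-coefficient of $\Theta$ is regular at $u_0$.

The equivariant spin structure on $TY-V$ gives $Y$ an equivariant $\mathrm{Spin}^c$ structure with determinant $\det V$. Form a closed $T$-manifold $\hat Y$ by attaching the disc bundle of $\partial Y\to M$. On $\partial Y$, both $V$ and the $\mathrm{Spin}^c$ structure descend to $M$. Both therefore extend equivariantly over $\hat Y$, using the complex structure of the discs for the latter.

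Twist the Dirac operator of $\hat Y$ by
$$\Lambda_{-1}V^*\otimes\bigotimes_{n\ge1}\Big(S_{q^n}\big(\widetilde{T_{\mathbb C}\hat Y}\big)\otimes\Lambda_{-q^n}\big(\widetilde{V\oplus V^*}\big)\Big),$$
where a tilde subtracts the rank. Each $q$-coefficient of the equivariant index is a Laurent polynomial in $e^u$.

By the Atiyah–Segal–Singer formula, this index is $\Theta$ plus the contribution of the new fixed set $M$. The normal weight of $M$ is $\pm1$, so the $q$-coefficients of its contribution have poles only at $e^u=1$. This proves regularity at $u_0$.

**Step 4: $f$ is elliptic.** The Laurent coefficients of $\Theta$ at 0 lie in $\mathbb Q[g_2,g_3]$. Subtract an element of $\mathbb Q[g_2,g_3,\wp,\wp']$ to remove the constant term and all terms $u^{-l}$ with $l\ge2$. For every lattice, the remainder is an elliptic function with at most one simple pole and zero constant term. It is therefore zero, and $\operatorname{ch}f\in\mathcal E$. ∎

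*Proof of Corollary C.* (1) Let $M=\mathbb P(\xi)\to B$, and let $Y$ be the disc bundle of $\xi$ with the scalar action. The map $M\to Y_{hT}\simeq B\times BT$ has homotopy fibre $S^{2\operatorname{rk}\xi-1}$, so it is 5-connected.

Hence every line bundle on $M$ comes from an equivariant line bundle on $Y$, namely a line bundle from $B$ tensored with a character of $T$. The obstructions to extending a string structure from $M$ to $Y_{hT}$ lie in relative cohomology of degree at most 4, which vanishes. So Theorem B applies.

(2) We use the standard presentation $M=Z/\Gamma$ [BP, Chapters 6–7]. Here
$$Z=\Big\{z\in\mathbb C^N:\ \sum|z_j|^2b_j=b\Big\}$$
is a compact transverse intersection of quadrics, with real vectors $b_j$ and $b$. The torus $\Gamma\subset T^N$ acts freely on $Z$. Its character group is $H^2(M;\mathbb Z)$, and the $\chi_j$ are the coordinate characters.

Reorder so that $\chi_1\neq0$, and put $\Gamma_1=\ker\chi_1$ and
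$$Z'=\Big\{(z,w)\in\mathbb C^N\times[0,\infty):\ wb_1+\sum|z_j|^2b_j=b\Big\}.$$
The map $(z,w)\mapsto(\sqrt{|z_1|^2+w},z_2,\dots,z_N)$ sends $Z'$ to $Z$ and is $\Gamma_1$-equivariant. So $\Gamma_1$ acts freely on $Z'$.

At each point of $Z$, the $b_j$ with $z_j\ne0$ span the target of the defining equations. Applying this to image points shows that $Z'$ is also cut out transversally. It is a compact manifold with boundary $Z$ and equivariantly trivial normal bundle.

Let $Y=Z'/\Gamma_1$, with the action of $T=\Gamma/\Gamma_1$. Then $\partial Y/T=M$. Over $Y_{hT}\simeq Z'_{h\Gamma}$, the bundle $TY-V$ is stably pulled back from the virtual representation $\mathbb C^N-\bigoplus L_i$ over $B\Gamma$.

The hypothesis says that this virtual representation has $p_1=0$. Reducing modulo 2 gives $w_2^2=0$, so $w_2=0$. Since $H^4(B\Gamma;\mathbb Z)$ is torsion-free, it is string, and Theorem B applies. The string structure over $M$ is unique, because $M$ has no odd cohomology. ∎

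## 7. Proof of Theorem A

Let $x_j$ be the hyperplane class of the $j$-th factor. Put $\ell_i=\sum_jd_{ij}x_j$ and $k_j=n_j+1-\sum_id_{ij}^2$. Then
$$p_1(TM-V)=\sum_jk_jx_j^2-\sum_{j\ne l}\Big(\sum_id_{ij}d_{il}\Big)x_jx_l.\tag{10}$$

### Part 1

If some $n_j\ge2$, apply Corollary C(1).

Otherwise $M=(\mathbb{CP}^1)^s$, and (10) shows that the columns of $D$ are orthogonal. Since $\dim X>0$ we have $t<s$, so some column is zero. For a suitable section, $X=X'\times S^2$ with the product string structure, and this bounds.

### Part 2

Write $M=B\times\mathbb{CP}^n$, where the last factor satisfies $m+2\le n$ and has hyperplane class $x$. Write $V=V'\oplus V''$. Here $V''$ comes from $B$, and $V'$ has $m$ Chern roots $d_ix+v_i$, with $d_i\ne0$ and $v_i\in H^2(B)$.

Pushing $p_1(X)=0$ forward to $M$ gives
$$e(V'')\,e(V')\,p_1(TM-V)=0.$$
The left side has degree at most $m+2\le n$ in $x$, so it vanishes as a polynomial in $x$.

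Let $\Omega=H^*(B;\mathbb C)/\operatorname{Ann}e(V'')$. If $\Omega=0$, all Pontryagin numbers of $X$ vanish. Otherwise, since $e(V')$ has invertible leading coefficient, $p_1(TM-V)=0$ in $\Omega[x]$. Thus $\sum d_i^2=n+1$, and $\sum d_iv_i=0$ in $\Omega$.

By (9), the $\Omega$-valued function
$$g(x)=\frac{\prod_i\sigma(d_ix+v_i)}{\sigma(x)^{n+1}}$$
is elliptic, with poles only at lattice points. So its residue is zero in $\Omega$.

Since $p_1(X)=0$, the Witten genus can be computed with $\sigma$. Integrating over $\mathbb{CP}^n$ gives
$$\varphi_W(X)=\int_B\kappa\,e(V'')\operatorname{Res}_0g$$
for some $\kappa\in H^*(B;\mathbb C)$. This is zero.

### Part 3

We use induction on $s$, and may assume that $X$ is nonempty with $\dim_{\mathbb C}X\ge2$. The transverse holomorphic sections form a connected set, so we may take the section to be generic.

**Case 1: some $k_j>0$.** Let $X'\subset\prod_{l\ne j}\mathbb{CP}^{n_l}$ be defined by the equations that do not involve the $j$-th factor. By Bertini's theorem it is a smooth complete intersection.

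Since $m_j\le\sum_id_{ij}^2\le n_j$, every fibre of $X\to X'$ is nonempty, of dimension at least $n_j-m_j$. On a fibre, $p_1(X)=0$ restricts to $k_jx_j^2$, so no fibre contains a surface. Hence $n_j\le m_j+1$.

It follows that $\sum_id_{ij}^2\le m_j+1$, so every $d_{ij}$ in this column is 0 or 1. The fibres are therefore linear subspaces, and so are points or lines.

* If $n_j=m_j+1$, all fibres are lines. Then $X$ is the projectivization of a rank 2 bundle, so it is an oriented boundary and $\varphi_W(X)=0$.
* If $n_j=m_j$, then $c_1(X)$ would have degree 1 on any line in a fibre. This is impossible because $X$ is spin. So $X\cong X'$, and induction applies. For $s=1$ this cannot occur, since $\dim X>0$.

**Case 2: all $k_j\le0$.** By (10), $-p_1(X)$ is a combination of the classes $x_jx_l|_X$ with nonnegative coefficients. Each of these classes is represented by a product of two semipositive Fubini–Study forms.

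Wedge with the appropriate power of a Kähler form and integrate. Since $p_1(X)=0$, each such product with a positive coefficient vanishes identically on $X$. So on $X$ we have $k_jx_j^2=0$, and $x_jx_l=0$ whenever $j\ne l$ occur in the same row of $D$.

For $r\ge1$, the power sums of the Pontryagin roots of $X$ are therefore
$$\sum_j(n_j+1)x_j^{2r}-\sum_i\ell_i^{2r}=\sum_j\Big(n_j+1-\sum_id_{ij}^{2r}\Big)x_j^{2r}.$$
If these all vanish, then $\varphi_W(X)=0$. Otherwise there is a $j$ with $x_j^2|_X\ne0$ and some $d_{ij}\ge2$. Then $k_j=0$, so $n_j+1=\sum_id_{ij}^2\ge m_j+3$, and part 2 applies.

### The counterexample

On $B=(\mathbb{CP}^1)^4$, let $L_1,\dots,L_4$ be the line bundles with multidegrees
$$(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1).$$
Their Chern classes $b_i$ satisfy $\sum b_i^2=0$ and $\int_Bb_i^4=24$.

Let $N$ be the fibre product over $B$ of the four bundles $\mathbb P(\mathbb C\oplus L_i)$. Let $T_i$ be their vertical tangent line bundles. The class $y_i=c_1(T_i)$ satisfies $y_i^2=b_i^2$ and has degree 2 on the corresponding fibre.

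Let $X\subset N$ be cut out by generic smooth sections of the four bundles $T_i^{\otimes3}$. The virtual bundle $TN-\bigoplus T_i^{\otimes3}$ has $w_2=0$ and $p_1=-8\sum b_i^2=0$. Since $H^4(N;\mathbb Z)$ is torsion-free, $X$ is string.

Using $\log\frac{1+2\cosh b}{3}=\frac{b^2}{3}-\frac{b^4}{36}+\cdots$, we find
$$\hat A(X)=\int_N\prod_iy_i\frac{\sinh(3y_i/2)}{\sinh(y_i/2)}=16\int_B\prod_i(1+2\cosh b_i)=16\cdot81\cdot\Big(-\frac{96}{36}\Big)=-3456.$$
So $\varphi_W(X)\ne0$.

It remains to embed $X$. The bundle $\mathcal O(1)\oplus\mathcal O(-1)$ on $\mathbb{CP}^1$ is smoothly trivial. Taking tensor products, the sum of the sixteen bundles $\mathcal O(\pm1,\pm1,\pm1,\pm1)$ on $B$ is trivial. Hence $\mathbb C\oplus L_i$ has a complement in $\mathbb C^{17}$ which is a sum of 15 line bundles.

Projections to these line bundles cut out $\mathbb P(\mathbb C\oplus L_i)\subset B\times\mathbb{CP}^{16}$ by 15 independent fibrewise linear equations. The bundle $T_i\cong\mathcal O(2)\otimes L_i$ extends to the ambient product. So $X$ is a generalized complete intersection of 64 hypersurfaces in $(\mathbb{CP}^1)^4\times(\mathbb{CP}^{16})^4$. ∎

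The same example shows that the bound $\operatorname{rank}\ge3$ in Corollary C(1) is sharp, even when $\dim X>0$.
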